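\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Gr}{Gr}

\title[The exact formality range of Sasakian manifolds]{The exact formality range of Sasakian manifolds, and their Malcev Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact Sasakian manifold of dimension $2n+1$ is known to be $(n-1)$-formal, so for $n\ge2$ its Malcev Lie algebra is quadratic. We replace this bound by a necessary and sufficient condition for $q$-formality, for every $q$. We prove that $n$-formality forces the Albanese dimension to be at most $n/2$, which is sharp. We deduce that the Malcev Lie algebras of $n$-formal (or formal) Sasakian $(2n+1)$-manifolds are exactly those of smooth projective varieties of dimension $\lfloor n/2\rfloor$. In dimensions five and seven we determine the formality range explicitly. For instance, a Sasakian $5$-manifold is formal if and only if it has the Malcev Lie algebra of a closed orientable surface.
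\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected Sasakian manifold of dimension $2n+1\ge 3$ with contact form $\eta$. Coefficients are real unless indicated, and $\m(M)$ is the Malcev Lie algebra of $\pi_1(M)$.

A morphism of commutative differential graded algebras (cdgas) is a \emph{$q$-equivalence} if it is bijective on $H^{\le q}$ and injective on $H^{q+1}$. A manifold is \emph{$q$-formal} if a zigzag of $q$-equivalences joins its de Rham algebra to its cohomology. The case $q=\infty$ is formality. The case $q=1$ is equivalent to the existence of a quadratic presentation of the Malcev Lie algebra.

\subsection*{Previous results}
The main theorem of Kasuya \cite{K1} says that $\m(M)$ is quadratically presented if $n\ge2$. Papadima and Suciu \cite[Theorem 6.6]{PS}, who pointed out a gap in the original argument, proved more: $M$ is always $(n-1)$-formal. This is the best uniform bound, since Heisenberg nilmanifolds are not $n$-formal \cite{Mac}. It does not decide which Sasakian manifolds are $q$-formal for $q\ge n$; see \cite[\S23]{Su} for a recent account. In another direction, Kasuya \cite{K2} extended quadraticity to germs of representation varieties at semisimple representations.

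On full formality the following is known. There are simply connected non-formal Sasakian manifolds \cite{BFMT}. A \emph{simply connected} Sasakian $7$-manifold is formal if and only if its triple Massey products vanish (Mu\~noz and Tralle \cite{MT}). Zhou \cite{Zh} proved that a sphere bundle over a compact formal manifold is formal if and only if its Bianchi--Massey tensor vanishes, and his algebraic argument applies to Sasakian manifolds. He also proved that a Boothby--Wang bundle over a hard Lefschetz manifold is not formal if its Euler class lies in $H^1\cdot H^1$.

\subsection*{New results}
Let $H$ be the basic cohomology algebra of $M$, and let $\omega=[d\eta]\in H^2$. The quotient $Q=H/\omega H$ is the subalgebra $H^{\le n}(M)$ of $H^*(M)$. Choose homogeneous elements of $H$ whose images form a minimal set of generators of $Q$. Let $S$ be the free graded-commutative algebra on these elements, $\rho\colon S\to H$ the natural map, and
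\[
I=\rho^{-1}(\omega H)=\ker(S\to Q).
\]
A \emph{division through degree $m$} is a linear map $\psi\colon I^{\le m}\to H$ of degree $-2$ such that
\begin{equation}\label{div}
\omega\,\psi(x)=\rho(x),\qquad \psi(xs)=\psi(x)\rho(s)
\end{equation}
for all homogeneous $x\in I$ and $s\in S$ with $|x|+|s|\le m$.

\begin{main}\label{A}
Let $0\le q\le\infty$. For any choice of generators, $M$ is $q$-formal if and only if there is a division through degree $q+2$.
\end{main}

Since $H^{>2n}=0$, condition \eqref{div} is a finite system of linear equations. Through degree $n+1$ it always has a solution, because $\omega$ is injective on $H^{\le n-1}$. So the cases $q=1$ and $q=n-1$ contain the theorems of Kasuya and of Papadima--Suciu.

The first case they leave open is $q=n$. Define the \emph{Albanese dimension} $\alb(M)$ as the largest $k$ such that some product of $k$ classes in $H^{1,0}$ is nonzero. If $M$ is regular with base $X$, this is the dimension of the Albanese image of $X$.

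\begin{main}\label{B}
\leavevmode
\begin{enumerate}
\item If $n\ge2$ and $H^i(M)\cdot H^{n-i}(M)=0$ for $0<i<n$, then $M$ is $n$-formal.
\item If $\alb(M)>n/2$, then $M$ is not $n$-formal. More precisely, there are $a\in H^1(M)$ and $b\in H^n(M)$ such that the Massey product $\langle a,b,a\rangle$ is defined, has no indeterminacy, and is nonzero.
\item For each integer $0\le k\le n/2$ there is a formal $M$ with $\alb(M)=k$.
\end{enumerate}
\end{main}

For Sasakian manifolds, Zhou's hypothesis $\omega\in H^1\cdot H^1$ forces $\alb(M)=n$. Part (2) lowers the threshold to its optimal value.

Next, one degree of formality beyond the known bound turns Kasuya's conclusion ``quadratic'' into a complete description.

\begin{main}\label{C}
For each $n\ge1$ the following classes coincide, up to isomorphism:
\begin{enumerate}
\item the Malcev Lie algebras of $n$-formal compact Sasakian $(2n+1)$-manifolds;
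\item the Malcev Lie algebras of formal compact Sasakian $(2n+1)$-manifolds;
\item the Malcev Lie algebras of smooth complex projective varieties of dimension $\lfloor n/2\rfloor$.
\end{enumerate}
\end{main}

Finally we settle dimensions five and seven, for arbitrary fundamental group.

\begin{main}\label{D}
\textup{(a)} If $\dim M=5$, the following are equivalent:
\begin{enumerate}
\item $M$ is formal;
\item $M$ is $2$-formal;
\item $\alb(M)\le1$;
\item $\m(M)$ is the Malcev Lie algebra of a closed orientable surface;
\item the cup product $\bigwedge^2H^1(M)\to H^2(M)$ has rank at most one.
\end{enumerate}

\textup{(b)} If $\dim M=7$, then $M$ is $3$-formal if and only if $H^1(M)\cdot H^2(M)=0$. It is formal if and only if it is $4$-formal. This happens if and only if $H^1(M)\cdot H^2(M)=0$ and the product $\circ$ on $H^2$ defined by $\omega\,(v\circ v')=vv'$ is associative.

\textup{(c)} In both dimensions, $M$ is formal if and only if all its triple Massey products vanish.
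\end{main}

For simply connected $7$-manifolds, the formality criteria in (b) and (c) amount to the result of \cite{MT}.

\section{Preliminaries}

We use transverse Hodge theory \cite{EK}, \cite[\S7.2]{BG}. The algebra $H$ is finite-dimensional and satisfies Poincar\'e duality in dimension $2n$, with $\int u=\int_M\eta\wedge u$. It has a Hodge decomposition $H_\C=\bigoplus H^{p,q}$, where $H^{p,q}$ consists of the classes of closed basic $(p,q)$-forms. The K\"ahler identities hold on basic forms for every transverse K\"ahler form of the Reeb foliation. As in the K\"ahler case, the class of every such form therefore satisfies the hard Lefschetz theorem and the Hodge--Riemann relations.

Let $K=\{u\in H:\omega u=0\}$. By hard Lefschetz,
\[
K^{j}=0\ \ (j<n),\qquad Q^j=0\ \ (j>n),\qquad K^n\cap\omega H=0.
\]
Multiplication by $\omega$ is an isomorphism $H^{n-1}\to H^{n+1}$. We write $L^{-1}$ for its inverse.

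By Tievsky's theorem \cite{Ti}, the de Rham algebra of $M$ is joined by quasi-isomorphisms to
\[
A=H\oplus yH,\qquad |y|=1,\qquad d(u+yv)=\omega v.
\]
The cocycles of $A$ are $H\oplus yK$ and the coboundaries are $\omega H$. Thus $H^*(M)=H(A)=Q\oplus yK$, and $yK$ is an ideal of square zero. Note that $H^1(M)=H^1$.

If $\alpha_1,\dots,\alpha_k\in H^{1,0}$ have nonzero product, this product is primitive, and the Hodge--Riemann relations give
\begin{equation}\label{nonzero}
\alpha_1\bar\alpha_1\cdots\alpha_k\bar\alpha_k\ne0 .
\end{equation}
On the other hand, any product of more than $2\alb(M)$ classes in $H^1$ is zero, as one sees by expanding into types. Since $\omega^n\neq0$,
\begin{equation}\label{maxalb}
\omega\in H^1\cdot H^1\ \Longrightarrow\ \alb(M)=n.
\end{equation}

We also use two standard facts. First, two cohomologically connected cdgas joined by a zigzag of $q$-equivalences receive $q$-equivalences from a common cdga, their $q$-minimal model \cite[\S2]{PS}. Second, let $\m$ be the Malcev Lie algebra of a compact manifold $N$. Then the kernel of $\bigwedge^2H^1(N)\to H^2(N)$ is dual to $[\m,\m]/[\m,[\m,\m]]$. If $N$ is $1$-formal, then $H^1(N)$ and this kernel determine $\m$ \cite[Chapter 3]{ABCKT}.

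\section{The criterion for $q$-formality}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{A division gives $q$-formality.}
The construction is a truncated variant of one in \cite[\S3]{Zh}. Let $\psi$ be a division through degree $q+2$.

Let $\varepsilon\colon T\to Q$ be the bigraded model of Halperin and Stasheff \cite[\S3]{HS}. Thus $T=S\otimes\bigwedge(Z_1\oplus Z_2\oplus\cdots)$ has a multiplicative lower grading with $T_0=S$, $Z_i\subset T_i$ and $dT_i\subset T_{i-1}$. The quasi-isomorphism $\varepsilon$ extends $S\to Q$ and kills $T_{\geq1}$. In particular $dT_1=I$.

Put $A'=A/A^{>q+1}$. The projection $A\to A'$ is a $q$-equivalence. Define an algebra map $\theta\colon T\to A'$ by
\[
\theta|_S=\rho,\qquad \theta(z)=y\psi(dz)\quad(z\in Z_1,\ |z|\le q+1),
\]
and by sending all other generators to zero. Since $y^2=0$, we have $\theta(T_{\ge2})=0$. Since $T_1=Z_1S$, the second equation of \eqref{div} gives
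\[
\theta(\tau)=y\psi(d\tau)\qquad(\tau\in T_1,\ |\tau|\le q+1).
\]
We check that $d\theta(\tau)=\theta(d\tau)$. Only degrees $|\tau|\le q$ matter. On $T_0$ and on $T_{\ge3}$ both sides vanish. On $T_1$ we have $d\theta(\tau)=\omega\psi(d\tau)=\rho(d\tau)=\theta(d\tau)$. On $T_2$ we have $\theta(d\tau)=y\psi(dd\tau)=0=d\theta(\tau)$.

Form the cdga $B=T\oplus yK$, in which $yK$ has square zero and zero differential, and $T$ acts on $yK$ through $\varepsilon$. Then $\varepsilon\oplus\mathrm{id}\colon B\to Q\oplus yK=H(A)$ is a quasi-isomorphism. Extend $\theta$ to $B$ by the natural map $yK\to A'$. The extension is multiplicative, because $\omega K=0$ and $\theta(T_{\ge1})$ consists of multiples of $y$. On $H(B)=Q\oplus yK$ it induces the same map as the projection $A\to A'$. Hence
\[
A\longrightarrow A'\longleftarrow B\longrightarrow H(A)
\]
is a zigzag of $q$-equivalences.

\smallskip
\emph{$q$-formality gives a division.}
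Suppose first that $q\le n-1$. Since $\omega$ is injective on $H^{\le n-1}$, the first equation of \eqref{div} defines $\psi$ uniquely and implies the second.

Now let $q\ge n$, and choose $q$-equivalences
\[
\varphi\colon\mathcal M\to H(A),\qquad\chi\colon\mathcal M\to A .
\]
Each generator $v$ of $S$ has degree at most $n\le q$. Choose a cocycle $\sigma(v)\in\mathcal M$ such that $\chi\sigma(v)$ is cohomologous to $\rho(v)$, and extend $\sigma$ multiplicatively to $S$. The coboundaries of $A$ are $\omega H$. So $\rho'=\chi\sigma$ is an algebra map $S\to H$ congruent to $\rho$ modulo $\omega H$. We first solve \eqref{div} with $\rho'$ in place of $\rho$.

Let $I'\subset I^{\le q+2}$ be the graded subspace of those $x$ for which there is $g\in\mathcal M$ with
\begin{equation}\label{prim}
dg=\sigma(x),\qquad\varphi(g)=0.
\end{equation}
It contains $I^{\le q+1}$. Indeed, for $x\in I^{\le q+1}$ the element $\chi\sigma(x)\in\omega H$ is exact, so $\sigma(x)=dg$ with $|g|\le q$. Since $\varphi$ is onto in cohomology in this degree, we can subtract a cocycle from $g$ to achieve $\varphi(g)=0$.

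For homogeneous $x\in I'$, take a homogeneous solution $g$ of \eqref{prim} and write $\chi(g)=u+y\psi'(x)$ with $u,\psi'(x)\in H$. Two solutions differ by a cocycle of degree at most $q+1$ that is killed by $\varphi$, and is therefore exact. Their images under $\chi$ then differ by an element of $\omega H$. So $\psi'$ is well defined and linear on $I'$. Applying $d$ gives $\omega\psi'(x)=\rho'(x)$.

If $g$ solves \eqref{prim} for $x$, then $g\sigma(s)$ solves it for $xs$. Hence, when $|x|+|s|\le q+2$, we have $xs\in I'$ and $\psi'(xs)=\psi'(x)\rho'(s)$. Extend $\psi'$ linearly to a complement of $I'$ in degree $q+2$, subject only to $\omega\psi'=\rho'$. This solves \eqref{div} for $\rho'$.

It remains to pass from $\rho'$ to $\rho$. On generators write $\rho(v)=\rho'(v)+\omega\delta(v)$. Let $t$ be a variable of degree two, and define an algebra map $R\colon S\to H[t]$ by $R(v)=\rho'(v)+t\delta(v)$. Let $D(s)\in H$ be the value of the polynomial $(R(s)-\rho'(s))/t$ at $t=\omega$. Then
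\[
\rho=\rho'+\omega D,\qquad D(xs)=D(x)\rho(s)+\rho'(x)D(s).
\]
Put $\psi=\psi'+D$. Then $\omega\psi=\rho$, and
\[
\psi(xs)=\psi'(x)\rho'(s)+D(x)\rho(s)+\omega\psi'(x)D(s)=\psi(x)\rho(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Let $\psi$ be the unique division through degree $n+1$. By minimality of the generators, $I\subset S^+\cdot S^+$.

We claim that $\psi$ vanishes in degree two. Otherwise $\omega\in H^1\cdot H^1$, and by \eqref{maxalb} some product of $n$ classes of type $(1,0)$ is nonzero. By its type it is also nonzero in $Q^n_\C$. This contradicts the hypothesis.

Suppose that $\sum x_is_i=0$ in degree $n+2$, with $x_i\in I$ and $|s_i|>0$. Put $e=\sum\psi(x_i)\rho(s_i)\in H^n$. Then $\omega e=0$. By the claim, $e$ is a sum of products of classes of positive degree, so its image in $Q^n$ vanishes. Hence $e\in K^n\cap\omega H=0$.

The rule $\psi(xs)=\psi(x)\rho(s)$ is thus well defined on the part of $I\cdot S^+$ of degree $n+2$. Extend it to a complement in $I^{n+2}$ subject to $\omega\psi=\rho$, and apply Theorem \ref{A}.
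\end{proof}

\begin{lemma}\label{examples}
Let $Y$ be a smooth projective variety of dimension $k\le n/2$. There is a formal Sasakian $(2n+1)$-manifold with the same fundamental group and the same Albanese dimension as $Y$.
\end{lemma}

\begin{proof}
Put $r=n-k$, so $r\ge\max(k,1)$. Let $\ell$ be an integral ample class on $Y$, and let $g$ be the hyperplane class of $\mathbb P^r$. Let $M$ be the regular Sasakian circle bundle over $Y\times\mathbb P^r$ with $\omega=\ell+g$. Then $H=H^*(Y)[g]/(g^{r+1})$, so the Albanese dimensions agree. Also $M\to Y$ is an $S^{2r+1}$-bundle, so $\pi_1(M)=\pi_1(Y)$.

Since $\ell^{r+1}=0$, the subalgebra $H^*(Y)\subset H$ maps isomorphically onto $Q$. Choose the generators in $H^*(Y)$. Then $\rho(I)=0$, and $\psi=0$ is a division in all degrees.
\end{proof}

Taking $Y$ to be an abelian variety proves Theorem \ref{B}(3).

\begin{lemma}\label{massey}
Let $1\le r\le n$, let $a,c\in H^r$ and $b\in H^{n+1-r}$, and put
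\[
\mu(a,b,c)=L^{-1}(ab)\,c-a\,L^{-1}(bc).
\]
The Massey product of the classes of $a,b,c$ in $H^*(M)$ is defined and has no indeterminacy. It vanishes if and only if $\mu(a,b,c)=0$. It does vanish if $M$ is $(n+r-1)$-formal.
\end{lemma}

\begin{proof}
In $A$ we have $ab=d(yL^{-1}(ab))$ and $bc=d(yL^{-1}(bc))$. The Massey product is therefore represented by $y\mu(a,b,c)$, which is exact only if it is zero. The indeterminacy is $aQ^n+Q^nc\subset Q^{n+r}=0$.

For the last assertion we may change representatives, and so assume that $a,b,c$ are the images under $\rho$ of $a',b',c'\in S$. Both $a'b'$ and $b'c'$ lie in $I$, since $Q^{n+1}=0$. A division through degree $n+r+1$ gives
\[
L^{-1}(ab)\,c=\psi(a'b'c')=a\,L^{-1}(bc).\qedhere
\]
\end{proof}

\section{The Albanese obstruction}

For $a\in H^1$ and $b\in H^n$, graded commutativity gives $\mu(a,b,a)=2L^{-1}(ab)\,a$. This is polynomial in $a$ and $b$, so it vanishes on real classes if and only if it vanishes on complex classes. By Lemma \ref{massey}, the vanishing of all these products $\langle a,b,a\rangle$ is equivalent to
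\begin{equation}\label{star}
a\,L^{-1}(ab)=0\qquad\text{for all }a\in H^1_\C,\ b\in H^n_\C, \tag{$*$}
\end{equation}
and $n$-formality implies \eqref{star}. To exploit this condition we use a relative form of hard Lefschetz.

\begin{lemma}\label{rel}
Let $\alpha_1,\dots,\alpha_k\in H^{1,0}$ and $h=\sqrt{-1}\sum_j\alpha_j\bar\alpha_j$. Let $u\in H_\C$ be homogeneous of degree less than $n$. If $hu=0$ and $\omega u\in h^lH_\C$, then $u\in h^lH_\C$.
\end{lemma}

\begin{proof}
Let $W$ be the monodromy weight filtration of multiplication by $h$, centred at zero. It is a filtration by graded subspaces and is preserved by $\omega$. The Jordan normal form of $h$ shows that
\begin{equation}\label{jordan}
\ker h\cap W_{-i}=\ker h\cap h^iH_\C\qquad(i\ge0).
\end{equation}

The class $h$ is represented by a closed semipositive basic $(1,1)$-form. So $s\omega+th$ is a transverse K\"ahler class for all $s,t>0$. By hard Lefschetz and the Hodge--Riemann relations, $H$ is a Hodge--Lefschetz module, that is, a mixed Hodge structure split over $\R$, polarized by each of these classes \cite[\S2]{Cat}. The commuting operators $N_1=h$ and $N_2=\omega$ therefore define a nilpotent orbit; see \cite[Proposition 2.18]{CK} and the proof of \cite[Theorem 3.1]{Cat}.

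The theorem of Cattani and Kaplan \cite[Theorem 3.3]{CK}, restated in \cite[Theorem 7.10]{BW}, says that for a nilpotent orbit the weight filtration of $N_1+N_2$ is the monodromy filtration of $N_2$ relative to the weight filtration of $N_1$. By hard Lefschetz for $h+\omega$, the weight filtration of $N_1+N_2$ gives $H^j$ the weight $n-j$. So the theorem says here that
\[
\omega^p\colon(\Gr^W_{-i}H)^{\,n+i-p}\longrightarrow(\Gr^W_{-i}H)^{\,n+i+p}
\]
is an isomorphism for all $i$ and all $p\ge0$. In particular, for $i\ge0$, multiplication by $\omega$ is injective on $\Gr^W_{-i}H$ in degrees less than $n$.

Suppose that $u\in h^iH_\C$ with $0\le i<l$. By \eqref{jordan}, $u\in W_{-i}$ and $\omega u\in W_{-l}\subset W_{-i-1}$. Injectivity gives $u\in W_{-i-1}$, and then $u\in h^{i+1}H_\C$ by \eqref{jordan}. Induction on $i$ finishes the proof.
\end{proof}

\begin{lemma}\label{key}
Let $\alpha_1,\dots,\alpha_k\in H^{1,0}$ have nonzero product, with $k\ge1$. Let $m\in\{2k-1,2k\}$ satisfy $m\le n+1$, and let $x$ be the product of the first $m$ terms of $\alpha_1,\bar\alpha_1,\dots,\alpha_k,\bar\alpha_k$. If $x=\omega u$ with $u\in H^{m-2}_\C$, then $\alpha_ju\ne0$ for some $j$.
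\end{lemma}

\begin{proof}
Let $h$ be as in Lemma \ref{rel}, and put $l=\lfloor m/2\rfloor$. The class $x$ is a scalar multiple of $h^k$ if $m=2k$, and of $h^{k-1}\alpha_k$ if $m=2k-1$. In both cases $x\in h^lH_\C$.

If all $\alpha_ju$ vanish, then $hu=0$, and Lemma \ref{rel} gives $u\in h^lH_\C$. But $|u|=m-2<2l$, so $u=0$. Then $x=0$, contrary to \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Put $m=n+1$ and $k=\lfloor n/2\rfloor+1\le\alb(M)$. Form $x$ as in Lemma \ref{key}, and let $u=L^{-1}x$. Then $\alpha_ju\ne0$ for some $j$. Since $\alpha_j$ is a factor of $x$, we can write $x=\alpha_jb$ with $b\in H^n_\C$. Thus $\alpha_jL^{-1}(\alpha_jb)\neq0$, and \eqref{star} fails.
\end{proof}

When $n$ is odd, the hypothesis of Theorem \ref{B}(2) can be read off from the ring $H^*(M)$.

\begin{corollary}
The largest number of classes in $H^1(M)$ with nonzero product in $H^*(M)$ is $\min(2\alb(M),n)$. In particular, if $n$ is odd and some product of $n$ classes in $H^1(M)$ is nonzero, then $M$ is not $n$-formal.
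\end{corollary}

\begin{proof}
Longer products vanish, by Section 2. Let $m=\min(2\alb(M),n)$, which we may assume positive, and form $x$ as in Lemma \ref{key}. If $x=\omega u$, then $\omega\alpha_ju=\alpha_jx=0$ for all $j$. Since $|\alpha_ju|<n$, this gives $\alpha_ju=0$ for all $j$, contrary to that lemma. So $x$ is nonzero in $Q_\C$.
\end{proof}

\section{Malcev Lie algebras}

\begin{lemma}\label{curve}
Suppose that $n\ge2$ and $\alb(M)=1$. Let $0\ne\alpha\in H^{1,0}$ and $f=\sqrt{-1}\,\alpha\bar\alpha$. Then, in $H$,
\[
f\omega^{n-1}\ne0,\qquad fH^1=0,\qquad f^2=0,\qquad H^1\cdot H^1=\R f,\qquad f\notin\R\omega .
\]
Moreover, $\m(M)$ is the Malcev Lie algebra of a closed orientable surface.
\end{lemma}

\begin{proof}
The first assertion is a Hodge--Riemann relation. All products of two classes of type $(1,0)$ vanish, as do their conjugates. Hence $fH^1=0$ and $f^2=0$. Since $\omega^2\ne0$, it follows that $f\notin\R\omega$.

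For $\beta,\gamma\in H^{1,0}$, choose $\lambda\in\C$ such that $c=\beta\bar\gamma-\lambda f$ satisfies $c\,\omega^{n-1}=0$. Then $c$ is primitive of type $(1,1)$. Every term of $c\bar c$ contains two factors of type $(1,0)$, so $c\bar c=0$. By Hodge--Riemann, $c=0$. Thus $H^1\cdot H^1=\R f$.

The cup product on $H^1(M)$ is therefore $(a,b)\mapsto E(a,b)[f]$, with $[f]\ne0$. The alternating form $E$ is nondegenerate, by hard Lefschetz and duality. This is the cup product of a surface of genus $b_1(M)/2$. Both $M$ and the surface are $1$-formal, so their Malcev Lie algebras are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Class (3) is contained in class (2) by Lemma \ref{examples}, and class (2) is contained in class (1). Let $M$ be $n$-formal. By Theorem \ref{B}(2), $\alb(M)\le n/2$ for every Sasakian structure on $M$.

If $\alb(M)=0$, then $b_1(M)=0$ and $\m(M)=0$, which is the Malcev Lie algebra of $\mathbb P^{\lfloor n/2\rfloor}$. Together with Lemma \ref{curve}, this settles $n\le3$.

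Let $n\ge4$. We may choose the Sasakian structure to be quasi-regular \cite[Theorem 7.1.10]{BG}. Its leaf space $X$ is then a normal projective variety with quotient singularities, and $H=H^*(X)$ \cite[\S\S7.1--7.2]{BG}. Since $\alb(M)<n$, \eqref{maxalb} gives $\omega\notin H^1\cdot H^1$. So the maps $\bigwedge^2H^1\to H^2(X)$ and $\bigwedge^2H^1\to H^2(M)=H^2/\R\omega$ have the same kernel.

Let $Y\to X$ be a projective resolution. It induces an isomorphism of fundamental groups, because the singularities are quotient singularities \cite[Theorem 7.8]{Kol}. It is injective on real cohomology, because it has degree one and $X$ satisfies Poincar\'e duality. Hence $H^1(Y)=H^1(M)$, and the two cup products have the same kernel. Now $M$ is $1$-formal, and so is $Y$ \cite{DGMS}. Thus $\m(M)\cong\m(Y)$. By the Lefschetz hyperplane theorem, a general linear section of $Y$ of dimension $\lfloor n/2\rfloor\ge2$ has the same fundamental group as $Y$.
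\end{proof}

\section{Dimensions five and seven}

When $\alb(M)=1$, let $f$ be as in Lemma \ref{curve}. When $\alb(M)=0$, that is, when $H^1=0$, put $f=\omega$. In both cases $fH^1=0$, $H^1\cdot H^1\subset\R f$ and $f\omega^{n-1}\ne0$.

\begin{proof}[Proof of Theorem \ref{D}(a)]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is Theorem \ref{B}(2). Lemma \ref{curve} gives (3)$\Rightarrow$(4); if $H^1=0$, the surface is the sphere. The rank in (5) is determined by $\m(M)$, so (4)$\Rightarrow$(5). If $\alpha,\beta\in H^{1,0}$ and $\alpha\beta\ne0$, then $\alpha\beta$ and $\bar\alpha\bar\beta$ are linearly independent modulo $\omega$. So (5)$\Rightarrow$(3).

It remains to prove (3)$\Rightarrow$(1). Let $U=\{v\in H^2:fv=0\}$. Then $H^2=\R\omega\oplus U$ and $H^1\cdot H^1\subset U$. Since $U\cdot H^1\cdot H^1\subset Uf=0$, duality gives $U\cdot H^1=0$.

Choose the generators of $S$ in $H^1\oplus U$. Then $\rho$ maps the degree two part of $S$ into $U$ and kills the degree three part. So $\rho(I^{\le3})=0$. Define
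\[
\psi(x)=\frac{\int\rho(x)}{\int f\omega}\,f\quad\text{if }|x|=4,\qquad\psi(x)=0\quad\text{otherwise}.
\]
Then $\omega\psi=\rho$ on $I$. For $|s|>0$, both sides of $\psi(xs)=\psi(x)\rho(s)$ vanish. The left side does because $\rho(I^{\le3})=0$, and the right side does because $fH^1=fU=0$. By Theorem \ref{A}, $M$ is formal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(b)]
\emph{Step 1: $3$-formality.}
If $H^1(M)\cdot H^2(M)=0$, then $M$ is $3$-formal by Theorem \ref{B}(1). If $M$ is $3$-formal, then \eqref{star} holds. We show that \eqref{star} implies $H^1(M)\cdot H^2(M)=0$, so that all three conditions are equivalent.

We may assume $H^1\ne0$. Then $\alb(M)=1$ by Theorem \ref{B}(2), and $f=\sqrt{-1}\,\alpha\bar\alpha$. Let $v\in H^2$ and $u=L^{-1}(fv)$. Since $\alpha$ divides $fv$, condition \eqref{star} gives $\alpha u=0$, and so $fu=0$. Lemma \ref{rel}, with $h=f$ and $l=1$, gives $u\in\R f$. Hence $fH^2=\R f\omega$. As $f\omega^2\ne0$, we obtain
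\begin{equation}\label{U}
H^2=\R\omega\oplus U,\qquad U=\{v\in H^2:fv=0\}=\{v\in H^2:f\omega v=0\}.
\end{equation}

The space $U$ is a Hodge substructure. Take $w\in U_\C$ and $\beta\in H^1_\C$ of pure types. Then $\omega\beta w\cdot H^1\subset\C\,\omega fw=0$, so $\beta w$ is primitive by duality. Also $\beta w\,\overline{\beta w}\in\C fw\bar w=0$. By Hodge--Riemann, $\beta w=0$. Thus $H^1\cdot U=0$ and $H^1\cdot H^2=\omega H^1$, as required.

\smallskip
\emph{Step 2: formality.}
For $v,v',v''\in H^2$ we have
\[
\mu(v,v',v'')=\omega\bigl((v\circ v')\circ v''-v\circ(v'\circ v'')\bigr).
\]
By Lemma \ref{massey}, $\circ$ is associative if and only if all triple Massey products of degree two classes vanish, and this holds if $M$ is $4$-formal. It remains to show that $M$ is formal if $H^1(M)\cdot H^2(M)=0$ and $\circ$ is associative.

If $H^1\neq0$, take $U$ from \eqref{U}. If $H^1=0$, let $U=\{v\in H^2:\omega^2v=0\}$. Put $P=K^3$ and $e=f\omega/\!\int f\omega^2\in H^4$. Then $\int\omega e=1$, and
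\begin{equation}\label{zero}
\begin{gathered}
eH^1=eU=eP=0,\qquad H^1\cdot U=H^1\cdot H^1\cdot H^1=0,\\
P\cdot H^1=P\cdot H^2=0,\qquad (U\circ U)\cdot H^1=0.
\end{gathered}
\end{equation}
The first line follows from Step 1, Lemma \ref{curve} and degrees. Next, $P\cdot H^1\cdot H^2=P\omega H^1=0$, so duality gives $P\cdot H^1=P\cdot H^2=0$. Finally, if $H^1\ne0$ and $w,w'\in U$, then $f\omega(w\circ w')=fww'=0$. So $w\circ w'\in U$ by \eqref{U}, which gives the last equation.

The space $H^1\oplus U\oplus P$ maps isomorphically onto $Q^+$. Choose the generators of $S$ in it. Let $J=S^+\cdot S^+$, the span of the monomials of length at least two. It contains $I$. Define $\psi\colon J\to H$ by
\[
\psi(w_1\cdots w_r)=(w_1\circ w_2)\,w_3\cdots w_r,\qquad\psi(pp')=\Bigl(\int pp'\Bigr)e
\]
for generators $w_i\in U$ and $p,p'\in P$, and by $\psi=0$ on all other monomials. The first expression is symmetric in $w_3,\dots,w_r$. By commutativity and associativity of $\circ$, it is also symmetric in $w_1,w_2,w_3$. So $\psi$ is well defined.

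Let $x\in J$ be a monomial and $s$ a generator. If all factors of $xs$ lie in $U$, then $\psi(xs)=\psi(x)\rho(s)$ by definition. In every other case $\psi(xs)=0$, and $\psi(x)\rho(s)=0$ by \eqref{zero}. So the second equation of \eqref{div} holds on $J$.

By \eqref{zero} and degrees, $\omega\psi=\rho$ on every monomial of $J$ of degree at least three. If $x\in I$ is nonzero of degree two, then $H^1\neq 0$, $\psi(x)=0$ and $\rho(x)\in\R f\cap\R\omega=0$. So $\psi|_I$ is a division in all degrees, and $M$ is formal by Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(c)]
Formality implies that the Massey products vanish. Conversely, if all triple products vanish, then \eqref{star} holds. In dimension five this gives $\alb(M)\le1$, and (a) applies. In dimension seven, Steps 1 and 2 give $H^1(M)\cdot H^2(M)=0$ and the associativity of $\circ$, and (b) applies.
\end{proof}

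\begin{example}
These results also obstruct the existence of Sasakian structures. Let $C\subset\R^6$ be a finite connected $2$-complex whose cup product $\bigwedge^2H^1(C)\to H^2(C)$ has rank at least two. Let $N$ be the boundary of a smooth regular neighbourhood of $C$.

By general position, the retraction $N\to C$ is $3$-connected. So all classes of degree at most two on $N$ come from $C$. Since $H^3(C)=0$, all products $\langle a,b,a\rangle$ with $|a|=1$ and $|b|=2$ vanish on $N$. By Theorems \ref{D}(a) and \ref{B}(2), $N$ is not homotopy equivalent to a compact Sasakian $5$-manifold. If $C$ is the $2$-skeleton of the $4$-torus, then $\pi_1(N)=\mathbb Z^4$ is a projective group. In that case the theorems of \cite{K1} and \cite{K2} and the $(n-1)$-formality theorem of \cite{PS} give no obstruction.
\end{example}

\end{document}
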